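\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf On the nonlinear instability of charged drops:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  In the classical description of a conducting liquid drop, surface
  tension competes with the repulsion of freely moving charges.
  Muratov and Novaga showed that in this model a spherical drop with
  any nonzero charge can lower its energy through a smooth,
  volume-preserving deformation of arbitrarily small height and
  support. We give a short and complete proof of their theorem that
  uses a single small parameter and no slender-body asymptotics. A
  fixed profile is squeezed to width $r$, which conserves the volume
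  exactly and adds an area $O(r)$. The electrostatic gain is estimated
  through the volume of the protruding part, without regard to its
  shape, and turns out to be much larger than $r$. The argument also
  applies to every drop with Lipschitz boundary.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A drop of conducting liquid that carries enough charge elongates and
ejects thin jets, a process central to electrospray ionization
\cite{delamora}. The standard model of the equilibrium shapes of such
drops goes back to Rayleigh \cite{rayleigh}. It assigns to a drop that
occupies a compact set $\Omega \subset \mathbb R^3$ and has charge $Q$
the energy
\begin{align}
  \label{eq:E}
  E(\Omega) = \sigma P(\Omega) + \frac{Q^2}{8 \pi \eps_0} I(\Omega),
  \qquad |\Omega| = V.
\end{align}
Here $\sigma > 0$ is the surface tension, $\eps_0$ is the vacuum
permittivity, $P$ is the perimeter (the surface area, for all the sets
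considered below), and
\begin{align}
  \label{eq:I}
  I(\Omega) = \inf \left\{ \iint \frac{d\mu(x) \, d\mu(y)}{|x-y|} \ : \
  \mu \text{ is a probability measure on } \Omega \right\}.
\end{align}
The capacitance of the drop is $4 \pi \eps_0 / I(\Omega)$. In
particular, $I(B_R) = 1/R$ for the closed ball $B_R$ of radius $R$
about the origin \cite[Chapter II]{landkof}.

Rayleigh found that $B_R$ is linearly stable when
$Q < 8 \pi \sqrt{\eps_0 \sigma R^3}$. Nevertheless, Goldman, Novaga
and Ruffini \cite{gnr15} proved that for every $Q > 0$ the energy $E$
has no local minimizers in the Hausdorff topology. Their competitors
contain many tiny detached droplets. Muratov and Novaga
\cite[Theorem 2]{mn16} then showed that nothing has to detach: the ball
is already beaten by a smooth radial graph that differs from it only
near one point. The subject is surveyed in \cite{gr17}; for later work
on other Riesz kernels, see \cite{gnr22,luoshi}.

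The purpose of this note is to simplify the proof of the theorem of
Muratov and Novaga, for which we know of no argument other than the
original one. This is done in Section \ref{sec:ball}. In Section
\ref{sec:general}, which is not needed for that theorem, we treat
drops of general shape.

\section{Instability of the spherical drop}
\label{sec:ball}

In the following statement $B_{\delta/R}(\nu_0)$ is the geodesic ball
in $\mathbb S^2$ with center $\nu_0$ and radius $\delta / R$.

\begin{theorem}[\cite{mn16}, Theorem 2]
  \label{t:ball}
  Let $Q > 0$ and $V = \frac43 \pi R^3 > 0$. For every
  $\delta \in (0,R)$ and every $\nu_0 \in \mathbb S^2$ there is a
  smooth function $\phi_\delta : \mathbb S^2 \to (-\delta,\delta)$,
  supported in $B_{\delta/R}(\nu_0)$, such that the set
  \begin{align*}
    \Omega = \{ s \nu \ : \ \nu \in \mathbb S^2, \
    0 \leq s \leq R + \phi_\delta(\nu) \}
  \end{align*}
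  satisfies $|\Omega| = V$ and $E(\Omega) < E(B_R)$.
\end{theorem}

We keep the basic idea of \cite{mn16}, which is to grow a thin
protrusion and to spread a little of the charge uniformly inside it.
In \cite{mn16} the protrusion is surrounded by a separate indentation
that restores the volume. The width of the protrusion and the width and
depth of the indentation are three different scales, all exponentially
small in $R/\delta$. The conclusion comes from an asymptotic formula
for the energy, whose verification is left to the reader and which
involves the logarithmic self-energy of a slender body.

We avoid this analysis by keeping the height fixed and by using a bound
that ignores the shape of the protrusion. Let $A \subset \mathbb R^3$
be any Borel set of finite positive volume, and let $\ell = |A|^{1/3}$.
Treating the regions $|x-y| < \ell$ and $|x-y| \geq \ell$ separately,
we get
\begin{align}
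  \label{eq:vol}
  \frac{1}{|A|} \int_A \frac{dy}{|x-y|}
  \leq \frac{2 \pi \ell^2}{|A|} + \frac{1}{\ell}
  = \frac{2\pi + 1}{|A|^{1/3}}
  \qquad \text{for all } x \in \mathbb R^3.
\end{align}
This familiar estimate yields, with a non-sharp constant, the classical
inequality between capacity and volume \cite{polya}; a version of it
is used for another purpose in \cite[Section 3.2]{gnr22}. Apart from
\eqref{eq:vol} and the value of $I(B_R)$, the only fact from
electrostatics that we need is Newton's formula \cite{liebloss}:
\begin{align}
  \label{eq:newton}
  \int_{\mathbb S^2} \frac{dS(\nu)}{|x - \nu|} = \frac{4\pi}{|x|}
  \qquad \text{for } |x| \geq 1.
\end{align}

\begin{proof}[Proof of Theorem \ref{t:ball}]
  We have $E(R\Omega) = \sigma R^2 \{ P(\Omega) + \lambda I(\Omega) \}$
  with $\lambda = Q^2 / (8 \pi \eps_0 \sigma R^3) > 0$. We may
  therefore assume that $R = 1$, $\delta < 1$ and $E = P + \lambda I$.

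  Fix a nonzero function $f \in C^\infty(\mathbb R)$ with support in
  $(0,1)$, zero integral and $|f| < \delta$, for instance a small
  multiple of the derivative of a bump function. Let $g = (1+f)^{1/3}$,
  and fix a number $b$ with $1 < b < \max g$. For $0 < r < \delta/2$ set
  \begin{align*}
    \rho(\nu) = g \left( \frac{|\nu - \nu_0|^2}{r^2} \right), \qquad
    \Omega_r = \{ s\nu \ : \ \nu \in \mathbb S^2, \
    0 \leq s \leq \rho(\nu) \}.
  \end{align*}
  The function $\phi_\delta = \rho - 1$ is smooth, satisfies
  $|\phi_\delta| \leq |\rho^3 - 1| < \delta$, and is supported in the
  cap
  $D_r = \{ \nu \in \mathbb S^2 : |\nu - \nu_0| < r \} \subset
  B_\delta(\nu_0)$.
  We show that it has the remaining two properties when $r$ is small.
  All constants, including those implied by $O(r)$, are independent of
  $r$.

  \medskip\noindent{\em Volume.} For $0 \leq s \leq 1$ the cap
  $\{ |\nu - \nu_0|^2 < s r^2 \}$ has height $s r^2/2$, and hence area
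  $\pi s r^2$. Consequently,
  \begin{align*}
    |\Omega_r| - |B_1| = \frac13 \int_{D_r} (\rho^3 - 1) \, dS
    = \frac{\pi r^2}{3} \int_0^1 f(s) \, ds = 0.
  \end{align*}
  In the same way, the protruding part $A = \Omega_r \setminus B_b$ has
  volume $|A| = a r^2$, where
  $a = \frac{\pi}{3} \int_0^1 (g^3 - b^3)_+ \, ds > 0$.

  \medskip\noindent{\em Surface area.} Outside $D_r$ we have
  $\rho = 1$. On $D_r$, whose area is $\pi r^2$, we have $\rho \leq 2$
  and $|\nabla \rho| \leq 2 r^{-1} \max |g'|$. Thus
  \begin{align}
    \label{eq:P}
    P(\Omega_r) = \int_{\mathbb S^2} \rho
    \sqrt{\rho^2 + |\nabla \rho|^2} \, dS \leq 4 \pi + O(r).
  \end{align}

  \medskip\noindent{\em Electrostatic energy.} Let $\mu_0$ be the
  normalized surface measure on $\mathbb S^2 \setminus D_r$, and let
  $\mu_1$ be the normalized Lebesgue measure on $A$. Both are
  probability measures on $\Omega_r$. Denote their potentials by
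  $u_i(x) = \int |x-y|^{-1} d\mu_i(y)$. For $0 < t < 1$, the choice
  $\mu = (1-t) \mu_0 + t \mu_1$ in \eqref{eq:I} gives
  \begin{align}
    \label{eq:mix}
    I(\Omega_r) \leq (1-t)^2 \int u_0 \, d\mu_0
    + 2 t (1-t) \int u_0 \, d\mu_1 + t^2 \int u_1 \, d\mu_1.
  \end{align}
  By \eqref{eq:newton}, $u_0(x) \leq \kappa / |x|$ for $|x| \geq 1$,
  where $\kappa = 4\pi / (4\pi - \pi r^2) = 1 + O(r^2)$. So
  $u_0 \leq \kappa$ on $\mathbb S^2$ and $u_0 \leq \kappa / b$ on $A$.
  Bounding $u_1$ by \eqref{eq:vol}, we obtain
  \begin{align}
    \label{eq:It}
    I(\Omega_r) \leq \kappa \left\{ (1-t)^2 + \frac{2t}{b} \right\}
    + \frac{(2\pi + 1) \, t^2}{a^{1/3} r^{2/3}}.
  \end{align}
  Take $t = r^{5/6}$, so that the last term is $O(r)$. Since
  $E(B_1) = 4 \pi + \lambda$, it follows from \eqref{eq:P} and
  \eqref{eq:It} that
  \begin{align*}
    E(\Omega_r) - E(B_1) \leq
    - 2 \lambda \left( 1 - \frac1b \right) r^{5/6} + O(r),
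  \end{align*}
  and the right-hand side is negative for all sufficiently small $r$.
\end{proof}

\begin{remark}
  The profile does not have to be designed. Every $f$ allowed in the
  proof lowers the energy once it is squeezed enough, even if its
  troughs are much deeper than its crests are high.
\end{remark}

\section{Instability of drops of general shape}
\label{sec:general}

It is stated without proof in \cite[Remark 1]{mn16} that the ball may
be replaced by any smooth critical point of $E$. The argument above
gives this extension, and it requires neither smoothness nor
criticality. The role of Newton's formula is now played by Frostman's
theorem \cite[Chapter II]{landkof}: if $\Omega \subset \mathbb R^3$ is
compact and $I(\Omega) < \infty$, then there is a probability measure
$\mu_\Omega$ on $\partial \Omega$ such that
\begin{align}
  \label{eq:frostman}
  u(x) := \int \frac{d\mu_\Omega(y)}{|x-y|} \leq I(\Omega)
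  \qquad \text{for all } x \in \mathbb R^3.
\end{align}

\begin{theorem}
  \label{t:general}
  Let $\Omega$ be the closure of a bounded open set with Lipschitz
  boundary, let $G$ be the unbounded component of
  $\mathbb R^3 \setminus \Omega$, and let $x_0 \in \partial G$. For
  every $Q > 0$ and $\delta > 0$ there is a compact set $\Omega'$ that
  agrees with $\Omega$ outside $\{ |x - x_0| < \delta \}$ and satisfies
  $|\Omega'| = |\Omega|$ and $E(\Omega') < E(\Omega)$. It is obtained
  by adding a smooth compactly supported function to a local graph
  representation of $\partial \Omega$.
\end{theorem}

\begin{proof}
  Choose Cartesian coordinates $(y,z) \in \mathbb R^2 \times \mathbb R$
  with origin $x_0$ and a cylinder $Z = \{ |y| < r_0, \ |z| < 2h \}$
  inside $\{ |x - x_0| < \delta \}$ in which $\Omega$ is given by
  $z \leq \psi(y)$, with $\psi$ Lipschitz and $\psi(0) = 0$. After
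  decreasing $r_0$ we have $|\psi| < h/4$. The part of $Z$ above the
  graph is connected, avoids $\Omega$ and meets $G$, so it lies in $G$.
  The potential $u$ in \eqref{eq:frostman} is harmonic in $G$ and
  vanishes at infinity, so $u < I(\Omega)$ in $G$ by the strong maximum
  principle. Hence there is $b > 1$ such that $u \leq I(\Omega)/b$ on
  the compact set
  $K = \{ |y| \leq r_0/2, \ h/4 \leq z \leq h/2 \} \subset G$.

  Fix $f \in C^\infty(\mathbb R^2)$ with support in the open unit disk,
  zero integral and $|f| \leq h$, such that $f = h$ on some disk
  $\{ |y| \leq c \}$, $c > 0$. For $0 < r < r_0/2$ define $\Omega_r$ by
  replacing $\psi(y)$ with $\psi(y) + f(y/r)$ in $Z$. Then
  \begin{align*}
    |\Omega_r| = |\Omega|, \qquad
    P(\Omega_r) \leq P(\Omega) + r \int_{\mathbb R^2} |\nabla f| \, dy.
  \end{align*}
  Moreover, the set $A = \{ |y| \leq c r, \ h/4 \leq z \leq h/2 \}$
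  lies in $\Omega_r \cap K$ and has volume $a r^2$, with
  $a = \pi c^2 h / 4$.

  The piece of boundary $D_r = \{ (y,\psi(y)) : |y| < r \}$ lies within
  distance $Lr$ of $x_0$, where $L = 1 + \operatorname{Lip} \psi$. By
  \eqref{eq:frostman},
  \begin{align*}
    \mu_\Omega(D_r) \leq L r \, u(x_0) \leq L r \, I(\Omega).
  \end{align*}
  For small $r$, let $\mu_0$ be the normalized restriction of
  $\mu_\Omega$ to $\partial \Omega \setminus D_r \subset \Omega_r$. Its
  potential satisfies $u_0 \leq \kappa u$, where
  $\kappa = 1/(1 - \mu_\Omega(D_r)) = 1 + O(r)$. Let $\mu_1$ be the
  normalized Lebesgue measure on $A$. With $t = r^{5/6}$, inequalities
  \eqref{eq:mix} and \eqref{eq:vol} give
  \begin{align*}
    I(\Omega_r)
    & \leq \kappa I(\Omega) \left\{ (1-t)^2 + \frac{2t}{b} \right\}
      + \frac{(2\pi + 1) \, t^2}{a^{1/3} r^{2/3}} \\
    & = I(\Omega) - 2 I(\Omega) \left( 1 - \frac1b \right) r^{5/6} + O(r).
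  \end{align*}
  Therefore $\Omega' = \Omega_r$ has the required properties for all
  sufficiently small $r$.
\end{proof}

\section{Discussion}

The instability comes down to a comparison of two powers of $r$. A
deformation of fixed height and width $r$ costs an area $O(r)$. It also
places a volume of order $r^2$ in a region where the potential is lower
than on the drop by a fixed amount. Moving a fraction $t$ of the charge
there gains an energy of order $t$ and, by \eqref{eq:vol}, costs
$O(t^2 r^{-2/3})$. With the best choice of $t$ the net electrostatic
gain is at least of order $r^{2/3}$, which beats $r$ however small the
charge is.

The bound \eqref{eq:vol} is far from sharp for a thin cylinder, whose
self-energy at unit charge grows only like $\ln (1/r)$. Finer
information of that kind matters for quantitative questions, such as
the energy barriers of real drops estimated in
\cite[Section 4]{mn16}. It is not needed to prove that the model is
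ill-posed.

\begin{thebibliography}{10}

\bibitem{delamora}
J.~Fern\'andez de~la Mora.
\newblock The fluid dynamics of {Taylor} cones.
\newblock {\em Ann. Rev. Fluid Mech.}, 39:217--243, 2007.

\bibitem{rayleigh}
Lord Rayleigh.
\newblock On the equilibrium of liquid conducting masses charged with
  electricity.
\newblock {\em Phil. Mag.}, 14:184--186, 1882.

\bibitem{landkof}
N.~S. Landkof.
\newblock {\em Foundations of modern potential theory}.
\newblock Springer-Verlag, New York, 1972.

\bibitem{gnr15}
M.~Goldman, M.~Novaga, and B.~Ruffini.
\newblock Existence and stability for a non-local isoperimetric model of
  charged liquid drops.
\newblock {\em Arch. Rat. Mech. Anal.}, 217:1--36, 2015.

\bibitem{mn16}
C.~B. Muratov and M.~Novaga.
\newblock On well-posedness of variational models of charged drops.
\newblock {\em Proc. R. Soc. A}, 472(2187), 2016. arXiv:1511.07952.

\bibitem{gr17}
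M.~Goldman and B.~Ruffini.
\newblock Equilibrium shapes of charged droplets and related problems:
  (mostly) a review.
\newblock {\em Geometric Flows}, 2017. arXiv:1709.04660.

\bibitem{gnr22}
M.~Goldman, M.~Novaga, and B.~Ruffini.
\newblock Rigidity of the ball for an isoperimetric problem with strong
  capacitary repulsion.
\newblock arXiv:2201.04376, 2022.

\bibitem{luoshi}
S.~Luo and B.~Shi.
\newblock On minima of conducting {Riesz} drops in higher dimensions.
\newblock Preprint: arXiv:2612.16693, 2026.

\bibitem{polya}
G.~P\'olya and G.~Szeg\H{o}.
\newblock {\em Isoperimetric inequalities in mathematical physics}.
\newblock Princeton University Press, Princeton, NJ, 1951.

\bibitem{liebloss}
E.~H. Lieb and M.~Loss.
\newblock {\em Analysis}, second edition.
\newblock American Mathematical Society, Providence, RI, 2001.

\end{thebibliography}

\end{document}
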